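\documentclass[11pt]{amsart}
\usepackage{amssymb,enumerate}
\usepackage[mathscr]{euscript}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{hypo}[theorem]{Hypothesis}
\theoremstyle{definition}
\newtheorem{reminder}[theorem]{Reminder}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{notation}[theorem]{Notation}

\newcommand{\D}{\mathbf D}
\newcommand{\dcoh}{\mathbf D^b_{\mathrm{coh}}}
\newcommand{\la}{\longrightarrow}
\newcommand{\ol}{\otimes^{\mathbf L}}
\newcommand{\qq}{\mathbb Q}
\newcommand{\fa}{\mathfrak a}
\newcommand{\fb}{\mathfrak b}
\newcommand{\m}{\mathfrak m}
\newcommand{\n}{\mathfrak n}
\newcommand{\p}{\mathfrak p}
\newcommand{\q}{\mathfrak q}
\newcommand{\Rb}{\overline R}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Tor}{Tor}
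\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Jac}{Jac}
\DeclareMathOperator{\Fitt}{Fitt}
\DeclareMathOperator{\cop}{coprod}
\DeclareMathOperator{\Cop}{Coprod}

\begin{document}

\title[Strong generators in $\dcoh(X)$]{Strong generators in $\dcoh(X)$: a necessary and sufficient condition}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Neeman and Aoki gave sufficient conditions for $\dcoh(X)$ to have a strong generator. We give a condition which is necessary and sufficient for every noetherian, separated scheme $X$, in any characteristic. In characteristic zero it says that $X$ is finite dimensional and that $\Omega_{X/\qq}$ is generically flat, with bounded denominators, along every integral closed subscheme.

It follows that the first infinitesimal neighbourhood of any closed subscheme of a finite dimensional, separated, regular scheme has a strong generator. We also construct a three-dimensional scheme with excellent local rings which has a classical generator but no strong one.
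\end{abstract}

\maketitle
\tableofcontents
\setcounter{section}{-1}

\section{Introduction}

We start with the vocabulary, which comes from Bondal and Van den Bergh~\cite{BV}.

\begin{reminder}
For an object $G$ of a triangulated category $\mathscr T$, the subcategory $\langle G\rangle_n$ consists of the direct summands of $n$-fold extensions of finite sums of suspensions of $G$. One calls $G$ a \emph{classical generator} if these subcategories exhaust $\mathscr T$, and a \emph{strong generator} if one of them equals $\mathscr T$. As in~\cite{N}, a category with a strong generator will be called \emph{regular}. Rings are commutative, and $\D^b(R)$ stands for $\dcoh(\Spec R)$.
\end{reminder}

Let $X$ be noetherian and separated. Neeman~\cite[Theorem~0.5]{N} determined exactly when the category of perfect complexes on $X$ is regular. For $\dcoh(X)$ he found a sufficient condition~\cite[Theorem~0.15]{N}, the existence of regular alterations for all closed subschemes. Aoki~\cite{Aoki} then proved regularity for all quasiexcellent $X$ of finite dimension. Our aim is to replace these hypotheses by one that is also necessary.

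\begin{hypo}\label{H}
A noetherian ring $R$ satisfies Hypothesis~\ref{H} if, for every prime ideal $\p$, there are $f\in R-\p$ and $n>0$ such that $f$ annihilates the restriction map
\[
\Ext^n_{R/\p}(M,N)\la\Ext^n_R(M,N)
\]
for all finite $R/\p$--modules $M,N$.
\end{hypo}

\noindent
A class of degree $>n$ factors through one of degree $n$, so the same $f$ works in all higher degrees.

\begin{theorem}\label{TA}
For a noetherian, separated scheme $X$ the following are equivalent.
\begin{enumerate}[\upshape(i)]
\item The category $\dcoh(X)$ is regular.
\item The ring of every affine open subset of $X$ satisfies Hypothesis~\ref{H}.
\item The rings in one affine open cover of $X$ satisfy Hypothesis~\ref{H}.
\end{enumerate}
\end{theorem}

\begin{remark}
The closest earlier result is due to Dey, Lank and Takahashi~\cite{DLT}, building on Iyengar and Takahashi~\cite{IT}. They show that \emph{all} the categories $\D^b(R/\p)$ are regular if and only if, for each $\p$, a nonzero element of $R/\p$ annihilates all the groups $\Ext^n_{R/\p}(M,N)$ for some $n$. They also show that $\D^b(R)$ is then regular. The necessity of an annihilator for the zero ideal of a domain is due to Elagin and Lunts~\cite{EL}.

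Like the conditions of Neeman and Aoki, the one in~\cite{DLT} is inherited by closed subschemes. We will see that the regularity of $\dcoh(X)$ is not, so no such condition can characterize it.
\end{remark}

Theorem~\ref{TA} yields a large class of examples, in mixed characteristic as well as over fields.

\begin{corollary}\label{CA}
Let $Y$ be a regular, noetherian, separated scheme of finite dimension. Let $X\subset Y$ be a closed subscheme whose ideal satisfies $\mathscr I\subset(\sqrt{\mathscr I})^2$, for instance $\mathscr I=\mathscr J^m$ with $m\geq2$ and $\mathscr J$ arbitrary. Then $\dcoh(X)$ is regular.
\end{corollary}

Hypothesis~\ref{H} involves all finite modules, and most of our work goes into translating it into geometry. In characteristic zero it comes down to a property of one sheaf.

\begin{theorem}\label{TB}
Let $X$ be a noetherian, separated $\qq$--scheme. Then $\dcoh(X)$ is regular if and only if $X$ is finite dimensional and, for every affine open $\Spec R\subset X$ and every prime $\p\subset R$, some $f\in R-\p$ annihilates the functor
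\[
\Tor_1^{R/\p}\big(\Omega_{R/\qq}/\p\Omega_{R/\qq}\,,\,-\big).
\]
\end{theorem}

\noindent
The last condition is automatic if $\Omega_{R/\qq}$ is finite, and also if it is flat, as happens when $R$ is regular. We deduce the theorem from a Jacobian criterion which is not confined to characteristic zero.

\begin{notation}
Let $R$ be a noetherian ring containing a field, and let $\p\subset\m$ be primes with $\m$ maximal. Put $B=\widehat{R_\m}$ and $D=B/\p B$, and let $e$ be the embedding dimension of $R_\p$. Choose a coefficient field of $B$, and let $\widehat\Omega_B$ be the finite module of continuous differentials over it. Let $D_{(j)}$ be the image of $D$ in the product of its localizations at the minimal primes $Q$ with $\dim D/Q=j$. We define $\Jac_\m(R,\p)\subset D$ to be the ideal of those elements which, for every $j$, map into
\[
\Fitt_{j+e}(\widehat\Omega_B)\,D_{(j)}.
\]
When $D$ is unmixed this is just $\Fitt_{\dim D+e}(\widehat\Omega_B)D$.
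\end{notation}

\begin{theorem}\label{TC}
Let $R$ be a noetherian ring containing a field, and suppose the residue fields at its maximal ideals are perfect. Then $\D^b(R)$ is regular if and only if $\dim R<\infty$ and, for every prime $\p$, there is one element $f\in R-\p$ lying in $\Jac_\m(R,\p)$ for all maximal ideals $\m\supset\p$.
\end{theorem}

It is essential that $f$ be independent of $\m$. One might hope that this uniformity follows from finite dimension and the existence of a classical generator. Part (ii) below shows that it does not.

\begin{theorem}\label{TD}
There is a four-dimensional, regular, noetherian $\qq$--algebra $S$, whose local rings are essentially of finite type over fields, with elements $s,t$ such that
\begin{enumerate}[\upshape(i)]
\item $\D^b(S/(s))$ has no classical generator;
\item $\D^b(S/(st))$ has a classical generator but no strong generator;
\item $\D^b(S/(s^2))$ and $\D^b(S/(s^2t^2))$ have strong generators.
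\end{enumerate}
\end{theorem}

Here is an outline of the proofs. Theorem~\ref{TA} is proved in \S\ref{S2}. The point is that building a module from $G$ in $n$ steps never requires copies of $G$ in high cohomological degrees, so that generic freeness is needed for only finitely many Tor modules.

Sections~\ref{S3} and~\ref{S4} compare Jacobian ideals with annihilators over a complete local ring. For the annihilators of the Ext groups themselves such comparisons have a long history, see Wang~\cite{Wang}, Iyengar and Takahashi~\cite{IT} and Kimura~\cite{Kimura}. We need a version for the restriction map, in both directions, with exponents independent of the singularity. One direction uses a trace, in the spirit of Lipman's residues~\cite{Lipman}. The other uses arcs and the Brian\c con--Skoda theorem. We assemble these in \S\ref{S5}, and \S\ref{S6} contains the example.

\begin{remark}
Theorem~\ref{TA} holds in all characteristics, but we have no analogue of Theorem~\ref{TC} in mixed characteristic or for imperfect residue fields. Finding one is the main problem we leave open. Separatedness is used only in Lemma~\ref{Lglue}, to reduce to the affine case.
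\end{remark}

\section{Background}\label{S1}

\begin{reminder}
We use the notation of~\cite[Section~1]{N}. Thus $\mathscr A\star\mathscr C$ is the class of middle terms of triangles $A\to E\to C$ with $A\in\mathscr A$ and $C\in\mathscr C$. The class $\cop_n(\mathscr B)$ consists of the $n$-fold extensions of finite sums of objects of $\mathscr B$, and $\Cop_n(\mathscr B)$ is defined in the same way with arbitrary coproducts. We write $G(-\infty,b]=\{\Sigma^{-i}G\mid i\leq b\}$.

A morphism is \emph{$\mathscr B$--ghost} if it is annihilated by $\Hom(B,-)$ for all $B\in\mathscr B$. The ghost lemma, which is immediate by induction, says that a composite of $n$ such morphisms vanishes if its source is a summand of an object of $\cop_n(\mathscr B)$.
\end{reminder}

\begin{lemma}\label{Lshift}
Let $G$ be an $R$--module and let $M\in\D(R)^{\leq b}$. Any map from $M$ to an object of $\cop_n\big(G(-\infty,\infty)\big)$ factors through an object of $\cop_n\big(G(-\infty,b+n-1]\big)$.
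\end{lemma}

\begin{proof}
For $n=1$ this holds because $\Hom(M,\Sigma^{-i}G)=0$ when $i>b$. For $n>1$ put $\mathscr S=\D(R)^{\leq b}$ and
\begin{align*}
\mathscr X&=\cop_{n-1}\big(G(-\infty,\infty)\big),&\mathscr A&=\cop_{n-1}\big(G(-\infty,b+n-1]\big),\\
\mathscr Z&=\cop_1\big(G(-\infty,\infty)\big),&\mathscr C&=\cop_1\big(G(-\infty,b]\big).
\end{align*}
Maps from $\mathscr S$ to $\mathscr Z$ factor through $\mathscr C$. Both $\mathscr S$ and $(\Sigma^{-1}\mathscr C)\star\mathscr S$ lie in $\D(R)^{\leq b+1}$, so by induction maps from either of them to $\mathscr X$ factor through $\mathscr A$. These are the hypotheses of~\cite[Lemma~1.6]{N}. Its conclusion is that maps from $\mathscr S$ to $\mathscr X\star\mathscr Z$ factor through $\mathscr A\star\mathscr C$.
\end{proof}

\begin{lemma}\label{Lsplit}
Let $D$ be a noetherian domain and $Y\in\D^b(D)$. For some nonzero $f\in D$, the map $f:Y\to Y$ factors through a finite sum of suspensions of $D$.
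\end{lemma}

\begin{proof}
Over the fraction field $Y$ is such a sum, and the Hom-sets of $\D^b(D)$ commute with localization.
\end{proof}

The next lemma is a direct application of the method of~\cite{N}.

\begin{lemma}\label{Lglue}
Let $X$ be noetherian and separated. If $\dcoh(X)$ is regular then so is $\dcoh(U)$ for every open $U$. If $\dcoh(U_i)$ is regular for the members of an affine open cover, then so is $\dcoh(X)$.
\end{lemma}

\begin{proof}
Restriction to an open set is essentially surjective, which gives the first assertion. For the second take the cover finite. Choose $G\in\dcoh(X)$ and $n$ with $\dcoh(U)=\langle j^*G\rangle_n$ for each intersection $j:U\to X$ of members of the cover. If $M\in\dcoh(X)$, the projection formula gives
\[
\mathbf Rj_*j^*M\in\langle G\ol\mathbf Rj_*\mathscr O_U\rangle_n .
\]
Let $E$ be a classical generator of the perfect complexes on $X$. By~\cite[Theorem~6.2]{N}, the object $\mathbf Rj_*\mathscr O_U$ lies in some $\Cop_N\big(E(-\infty,\infty)\big)$. Passing to summands at most doubles such an index~\cite[Lemma~1.10]{N}. The Mayer--Vietoris triangles therefore put $M$ in $\Cop_{N'}\big((G\ol E)(-\infty,\infty)\big)$, with $N'$ independent of $M$. By~\cite[Lemma~2.6]{N}, an object of $\dcoh(X)$ in this class lies in $\langle G\ol E\rangle_{2N'}$.
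\end{proof}

\begin{reminder}\label{Rarcs}
Let $T=k[[x_1,\dots,x_d]]$ with $k$ perfect, and let $\n$ be its maximal ideal. An \emph{arc} is a local $k$--algebra map $\gamma:T\to V=l[[t]]$, with $l/k$ finite. We write $v$ for the order of vanishing along $\gamma$, and $\overline\fa$ for the integral closure of an ideal $\fa$.
\begin{enumerate}[\upshape(i)]
\item If $Q$ is prime and $f\notin Q$, there is an arc with $\gamma(Q)=0$ and $\gamma(f)\neq0$. To see this, enlarge $Q$ until it is maximal among the primes avoiding $f$. Then $\dim T/Q\leq1$, and we normalize.
\item If $v(g)\geq v(\fa)$ for every arc then $g\in\overline\fa$. Indeed, if $g\notin\overline\fa$ then $\n$ and $\fa/g$ generate a maximal ideal of $T[\fa/g]$. Applying (i) to the completion there gives an arc with $v(g)<v(\fa)$.
\item We have $\overline{\fa^{m+d}}\subset\fa^m$ for all $m\geq1$. This is the Brian\c con--Skoda theorem of Lipman and Sathaye~\cite{LS}.
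\end{enumerate}
\end{reminder}

We also need a theorem of Vasconcelos~\cite{V}. We recall his argument in the form we use.

\begin{lemma}\label{LV}
Let $P$ be a proper ideal of finite projective dimension in a noetherian local ring $T$, and suppose there is a surjection $P\to(T/P)^h$. Then $P$ has grade $\geq h$. If equality holds, $P$ is generated by a regular sequence.
\end{lemma}

\begin{proof}
By Auslander and Buchsbaum, a nonzero ideal of finite projective dimension contains a nonzerodivisor. This settles $h=0$. If $h>0$, prime avoidance gives a nonzerodivisor $y\in P$ whose image is part of a basis of $(T/P)^h$. The corresponding coordinate splits the inclusion $T/P\cong(y)/yP\to P/yP$. Hence $P/(y)$ is a summand of $P/yP$, and has finite projective dimension over $T/(y)$. It surjects onto $(T/P)^{h-1}$, and we conclude by induction.
\end{proof}

\section{Proof of Theorem~\ref{TA}}\label{S2}

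By Lemma~\ref{Lglue} it is enough to treat a noetherian ring $R$. We write $\Rb=R/\p$.

\begin{lemma}
If $\D^b(R)$ is regular then $R$ satisfies Hypothesis~\ref{H}.
\end{lemma}

\begin{proof}
Replacing a strong generator by the sum of its cohomology modules, we may assume $\D^b(R)=\langle G\rangle_n$ with $G$ a module. Fix $\p$ and put $Y=\tau^{\geq-2n}(\Rb\ol_RG)$. There is a natural isomorphism
\[
\Hom_{\D(R)}(G,L)\cong\Hom_{\D(\Rb)}(Y,L),\qquad L\in\D(\Rb)^{\geq-2n}.
\]
Choose $f\in R-\p$ as in Lemma~\ref{Lsplit} for the object $Y$.

Let $\xi\in\Ext^n_{\Rb}(M,N)$. Write it as a composite of maps $\xi_j:\Sigma^jM_j\to\Sigma^{j+1}M_{j+1}$ in $\D(\Rb)$, where $0\leq j<n$ and the $M_j$ are modules. Each $\xi_j$ is zero on cohomology, so $\Hom(Y,-)$ annihilates every suspension of $f\xi_j$. For $i\leq n-1$, the source and target of $\Sigma^i\xi_j$ lie in $\D(\Rb)^{\geq-2n}$. It follows that $f\xi_j$ is $G(-\infty,n-1]$--ghost in $\D(R)$.

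By Lemma~\ref{Lshift} the module $M$ is a summand of an object of $\cop_n\big(G(-\infty,n-1]\big)$. The ghost lemma gives $f^n\xi=0$ in $\D(R)$.
\end{proof}

\begin{lemma}
If $R$ satisfies Hypothesis~\ref{H} then $\D^b(R)$ is regular.
\end{lemma}

\begin{proof}
Call an ideal $\fa$ \emph{good} if all finite $R/\fa$--modules lie in a single subcategory $\langle G\rangle_m\subset\D^b(R)$. A bounded complex is an extension of two complexes with zero differential, formed from its cycles and its boundaries. So it suffices to show that the zero ideal is good.

Suppose $\p$ is maximal among the ideals which are not good. If $rr'\in\p$ with $r,r'\notin\p$, the sequences $0\to rM\to M\to M/rM\to0$ show that $\p$ is good. Hence $\p$ is prime. Take $f$ and $n$ as in Hypothesis~\ref{H}, and take $G$ and $m$ for the good ideal $(\p,f)$.

Let $M$ be a finite $\Rb$--module. Truncating a free resolution over $\Rb$ gives a triangle
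\[
E\la M\stackrel\xi\la\Sigma^nN\la,\qquad E\in\langle\Rb\rangle_n .
\]
Let $\iota:M\to C$ be the map to the cone of $f:M\to M$. The two cohomology modules of $C$ are annihilated by $(\p,f)$, so $C\in\langle G\rangle_{2m}$. Since $f\xi=0$ in $\D(R)$, we can write $\xi=\beta\iota$. Form a triangle
\[
Z\la M\oplus C\xrightarrow{(\xi,-\beta)}\Sigma^nN\la .
\]
The map $(1,\iota):M\to M\oplus C$ lifts to $Z$, so $M$ is a summand of $Z$. The octahedral axiom gives a triangle $E\to Z\to C\to$. Thus $M\in\langle\Rb\oplus G\rangle_{n+2m}$. This makes $\p$ good, a contradiction.
\end{proof}

\section{From Jacobians to annihilators}\label{S3}

In the first two lemmas $T$ is a noetherian ring of global dimension $\leq d$, we are given ideals $I\subset P$, and we put $B=T/I$ and $D=T/P$. We fix elements $w_1,\dots,w_h\in P$ and $T$--linear maps $\lambda_1,\dots,\lambda_h:P\to D$, and set
\[
\delta=\det\big(\lambda_i(w_j)\big)\in D.
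\]
Let $K$ be the Koszul complex of $w$ over $T$, with augmentation $\pi:K\to D$.

Pushing out $0\to P\to T\to D\to0$ along $\lambda_i$ gives an extension
\begin{equation}\label{Eext}
0\la D\la D_i\la D\la0,\qquad D_i=(T\oplus D)/\{(y,-\lambda_i(y))\mid y\in P\}.
\end{equation}
Denote its class by $\theta_i:D\to\Sigma D$. Let $\kappa_i:K\to\Sigma K$ be contraction with a lift to $T^h$ of the vector $(\lambda_i(w_j))_j$. Under $\Hom_{\D(T)}(K,\Sigma D)=\Hom_T(K_1,D)$, both $\theta_i\pi$ and $\pi\kappa_i$ correspond to this vector, up to sign. Hence
\begin{equation}\label{Ekappa}
\theta_1\cdots\theta_h\,\pi=\pm\,\pi\,\kappa_1\cdots\kappa_h ,
\end{equation}
and $\kappa_1\cdots\kappa_h:K_h\to K_0$ is multiplication by a lift of $\pm\delta$.

\begin{lemma}\label{Ltheta}
Suppose that each $\lambda_i$ agrees on $I$ with a derivation $T\to D$, and that $g\in T$ annihilates $\Tor_j^T(D,-)$ for all $j>h$. Then, for every $D$--module $M$, the map $g^d\delta:M\to M$ factors in $\D(B)$ through the counit $\varepsilon:D\ol_TM\to M$. In particular $g^d\delta$ annihilates $\Ext^n_D(M,N)\to\Ext^n_B(M,N)$ for all $D$--modules $M,N$ and all $n>d$.
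\end{lemma}

\begin{proof}
The module $D_i$ is a quotient ring of the trivial square-zero extension $T\oplus D$. If $\lambda_i$ agrees on $I$ with the derivation $\partial$, then $r\mapsto(r,-\partial r)$ defines a ring map $B\to D_i$. This makes \eqref{Eext} a sequence of $B$--$T$--bimodules, with the usual structure on the outer terms. Tensor it over $T$ with a projective resolution of $M$. Writing $Y=D\ol_TM$, we obtain a map $\Theta_i:Y\to\Sigma Y$ in $\D(B)$. On cohomology it agrees with $\theta_i\ol_TM$.

The complex $K\otimes_TM$ has zero differential, so $\pi$ induces a $D$--linear map $\omega:M=K_h\otimes M\to H^{-h}(Y)$. View it as a map $\Sigma^hM\to\tau^{\geq-h}Y$. The object $\tau^{<-h}Y$ has at most $d$ nonzero cohomology modules, each annihilated by $g$, and is therefore annihilated by $g^d$. Hence $g^d\omega$ lifts to $\iota:\Sigma^hM\to Y$.

The composite $\varepsilon\,\Theta_1\cdots\Theta_h\,\iota$ is an endomorphism of $\Sigma^hM$ in $\D(B)$, so it is determined by its effect on cohomology. By \eqref{Ekappa} it is $\pm g^d\delta$. Finally, for $\xi\in\Ext^n_D(M,N)$ the composite $\xi\varepsilon$ lies in $\Ext^n_T(M,N)$, which vanishes for $n>d$.
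\end{proof}

\begin{proof}[Proof of Corollary~\ref{CA}]
By Theorem~\ref{TA} we must check Hypothesis~\ref{H} for $T/I$, where $T$ is regular of finite dimension and $I\subset(\sqrt I)^2$. Let $P\supset I$ be a prime of height $h$. The module $P/P^2$ has rank $h$ over $D$, so we can choose $w$ and $\lambda$ with $\delta\neq0$. The $\lambda_i$ vanish on $P^2\supset I$. An $h$th syzygy of the $T$--module $D$ is free at $P$, so multiplication by some $g\notin P$ on this syzygy factors through a free module. Now apply Lemma~\ref{Ltheta}.
\end{proof}

In general we need control of $g$, and a trace provides it.

\begin{lemma}\label{Ltrace}
There is an element $g\in T$ such that
\begin{enumerate}[\upshape(i)]
\item $gP\subset(w_1,\dots,w_h)$, and $g$ annihilates $\Tor^T_j(D,-)$ for $j>h$;
\item $g=\pm\delta$ in $D_Q$, for every prime $Q\supset P$ such that $P_Q$ is generated by a regular sequence of length $h$.
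\end{enumerate}
\end{lemma}

\begin{proof}
The $T$--module $D$ is perfect, hence dualizable in $\D(T)$. Consider
\[
D\ol_TD\xrightarrow{1\otimes\theta_1\cdots\theta_h}\Sigma^hD\ol_TD\xrightarrow{\ \text{mult}\ }\Sigma^hD .
\]
Its partial trace over the second factor is a map $\tau:D\to\Sigma^hT$. Let $g$ represent the class $\tau\pi\in\Hom_{\D(T)}(K,\Sigma^hT)=T/(w)$.

The pairing $D\otimes K\to D\stackrel\tau\to\Sigma^hT$ gives a map $\rho:D\to\Hom(K,\Sigma^hT)\cong K$. Here the isomorphism comes from the product $K\otimes K\to K$, followed by projection to $K_h$. Since $\pi$ is multiplicative we have $\rho\pi=g$. Taking $H_0$ gives $gP\subset(w)$, and shows that the endomorphism $\pi\rho$ of $D$ is also $g$. Thus $g:D\to D$ factors through $K$, and (i) follows.

The construction commutes with localization. So for (ii) we may suppose that $T$ is local and $P$ is generated by a regular sequence $y_1,\dots,y_h$. Its Koszul algebra $K'$ resolves $D$, and each $\theta_i$ is represented, up to sign, by a contraction $\kappa'_i$. The value of $\tau$ on the generator $\epsilon$ of $K'_h$ is, up to sign, the supertrace of the operator $a\mapsto\epsilon\cdot\kappa'_1\cdots\kappa'_h(a)$. This operator is zero on $K'_j$ for $j<h$, and on $K'_h$ it is a lift of $\pm\det(\lambda_i(y_j))$. The map $\pi$ lifts to $K\to K'$, and in top degree this lift is the determinant of a matrix expressing $w$ in terms of $y$. The product of the two determinants is $\delta$ modulo $P$.
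\end{proof}

\begin{notation}\label{Nloc}
From here to the end of \S\ref{S4} we fix the following data.
\begin{enumerate}[\upshape(i)]
\item The ring $T=k[[x_1,\dots,x_d]]$ with $k$ perfect, and ideals $I=(u_1,\dots,u_m)\subset P\subset\n$. As before $B=T/I$ and $D=T/P$.
\item An element $f\in T$ which is a nonzerodivisor on $D$.
\item Elements $z_1,\dots,z_e\in P$ and linear maps $\zeta_1,\dots,\zeta_e:P\to D$ vanishing on $I$. We require that $(\zeta_i(z_j))$ be $f$ times the identity matrix, and that
\[
fy\equiv\sum_i\zeta_i(y)z_i\pmod{I+P^2}\qquad\text{for all }y\in P.
\]
\item Derivations $\partial_1,\dots,\partial_r$ of $T$, not necessarily $k$--linear.
\end{enumerate}
Let $\Phi$ be the matrix $(\partial_iu_j)$ and $\fb_c$ its ideal of $c\times c$ minors, with $\fb_0=T$. Let $P_h$ be the intersection of the primary components of $P$ at its minimal primes of height $h$, or $T$ if there are none. By Lemma~\ref{LV} all minimal primes of $P$ have height $\geq e$. We say that \emph{$\mathrm J(a)$ holds} if
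\[
f^a\in\fb_{h-e}+P_h\qquad\text{for }e\leq h\leq d.
\]
\end{notation}

\begin{prop}\label{PJ}
Suppose $\mathrm J(a)$ holds, and put $\nu=(a+e)(2d+3)(d+1)^2$. Then
\begin{enumerate}[\upshape(i)]
\item $P_Q$ is generated by a regular sequence for every prime $Q\supset P$ with $f\notin Q$;
\item $f^\nu$ annihilates $\Ext^n_D(M,N)\to\Ext^n_B(M,N)$ for all $D$--modules $M,N$ and all $n>d$;
\item $f^\nu$ annihilates $\ker(I\otimes_TM\to\Omega_{T/\mathbb Z}\otimes_TM)\to P\otimes_TM$ for all $D$--modules $M$.
\end{enumerate}
\end{prop}

\begin{proof}
Let $\Delta$ be a minor of $\Phi$ of size $c=h-e$. To simplify the indices, suppose it is formed from the first $c$ rows and columns. We attach to it
\[
w=(u_1,\dots,u_c,z_1,\dots,z_e),\qquad\lambda=(\partial_1,\dots,\partial_c,\zeta_1,\dots,\zeta_e),
\]
where the derivations are viewed as linear maps $P\to D$. Then $\delta=f^e\Delta$.

For (i), let $h$ be the height of $P_Q$. Then $Q\supset P_h$, so by $\mathrm J(a)$ some such $\delta$ is a unit at $Q$. The map $\lambda:P_Q\to D_Q^h$ is then surjective, and Lemma~\ref{LV} applies. Since the associated primes of $D$ avoid $f$, it follows that $D$ has no embedded primes. That is, $P=\bigcap_hP_h$.

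Let $\fa\supset P$ be the ideal of elements annihilating all the maps in (ii) and (iii). Fix $h$ and $\Delta$, and take $g$ from Lemma~\ref{Ltrace}. By (i) we have $g^2\equiv\delta^2$ modulo $P_h$. By Lemma~\ref{Ltheta}, the element $g^d\delta$ annihilates the maps in (ii).

For $u\in I$ write $gu=\sum_{j\leq c}a_ju_j+\sum b_iz_i$. Applying $\zeta_i$ gives $fb_i\in P$, hence $b_i\in P$. Thus $gI\subset(u_1,\dots,u_c)+P^2$. If $\xi$ lies in the kernel in (iii), the image of $g\xi$ in $P\otimes M$ therefore has the form $\sum_{j\leq c}u_j\otimes m_j$. It is annihilated by every $\partial_i$, so $\Delta m_j=0$ by Cramer's rule. Hence $g\Delta$ annihilates the maps in (iii).

We conclude that $g^{2d+2}\delta\in\fa$, so $(f^e\Delta)^{2d+3}\in\fa+P_h$ for every minor $\Delta$ of size $h-e$. By $\mathrm J(a)$ the element $f^{(a+e)(2d+3)}$ is integral over $\fa+P_h$. By Brian\c con--Skoda its $(d+1)$st power lies in $\fa+P_h$. Multiplying over $h$ gives $f^\nu\in\fa+P=\fa$.
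\end{proof}

\section{From annihilators to Jacobians}\label{S4}

We keep Notation~\ref{Nloc}. Along an arc $\gamma$, the matrix $\gamma(\Phi)$ has a Smith normal form. We call the orders of its nonzero diagonal entries the \emph{exponents} of $\gamma$. The first lemma shows that a gap in the possible exponents is enough to give $\mathrm J(a)$.

\begin{lemma}\label{Lgap}
Let $C\geq1$ be an integer, and assume that
\begin{enumerate}[\upshape(i)]
\item for every arc, each exponent $s\geq1$ with $2s\leq v(P)$ satisfies $s\leq Cv(f)$;
\item $\fb_{h-e}\not\subset Q$ whenever $Q$ is a minimal prime of $P$ of height $h$.
\end{enumerate}
Then $\mathrm J(a)$ holds for an integer $a$ depending only on $C$ and $d$.
\end{lemma}

\begin{proof}
Fix $h$ and put $\fb=\fb_{h-e}$. We may assume $\fb$ and $P_h$ are proper. Along an arc, $v(\fb)$ is either infinite or a sum of at most $d$ exponents. By (i), either $v(\fb)\leq dCv(f)$ or $2v(\fb)\geq v(P)$. Reminder~\ref{Rarcs}(ii) gives
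\[
f^{dC}\fb^2\subset\overline{\fb^3+P}.
\]
By (ii), the ideal $\fb$ contains a nonzerodivisor on $T/P_h$. Both facts survive the faithfully flat extension to $\overline k[[x]]$, and the conclusion descends. So we may assume $k$ is infinite. Then $\fb$ has a reduction $\q$ with $d$ generators, and both facts hold for $\q$ as well.

Raise the inclusion to the power $3d+1$ and apply Brian\c con--Skoda:
\[
f^{dC(3d+1)}\q^{6d+2}\subset(\q^3+P)^{2d+1}\subset\q^{6d+3}+P .
\]
The ideal $\q^{6d+2}(T/P_h)$ is a faithful $T/P_h$--module with at most $(6d+3)^d$ generators. The determinant trick gives $f^a\in\q+P_h$ for $a=dC(3d+1)(6d+3)^d$.
\end{proof}

In the next two statements we make the following assumption.
\begin{itemize}
\item[$(\mathrm E_n)$] The derivations $\partial_i$ are the partial derivatives $\partial/\partial x_i$, and $f$ annihilates $\Ext^{2n}_D(M,N)\to\Ext^{2n}_B(M,N)$ for all $D$--modules $M,N$ of finite length.
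\end{itemize}

\begin{lemma}\label{Ljet}
Assume $(\mathrm E_n)$. Let $\gamma:T\to V$ be an arc, let $s\geq1$ satisfy $2s\leq v(P)$, and put $A=V/t^sV$. Let $b\in V^m$ satisfy $\gamma(\Phi)b\equiv0$ modulo $t^s$, and let $\lambda:P\to A$ be $T$--linear. Then $c=\sum b_j\lambda(u_j)$ satisfies $f^2c^{2n}=0$ in $A$.
\end{lemma}

\begin{proof}
We may take $b_j\in l[t]$. Put $T'=T\otimes_kl[t]$, and let $I',P',B',D'$ be obtained by base change. Choose $\gamma_i\in l[t]$ congruent to $\gamma(x_i)$ modulo $t^{2s}$, and put $y_i=x_i-\gamma_i$. Then $A=T'/J$, where $J\supset P'$ is generated by the regular sequence $t^s,y_1,\dots,y_d$.

Let $u=\sum b_ju_j\in I'$, and expand it in $T'/(t^{2s})=(l[t]/t^{2s})[[y]]$. The constant term vanishes since $v(P)\geq2s$, and the linear coefficients are divisible by $t^s$. Hence $u\in J^2$. The map $\lambda$ extends to a $T'$--linear map $P'\to A$ sending $u$ to $c$, so we may assume $u\neq0$. Put $H=T'/(u)$.

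For an ideal $\fa\subset J$, the exact sequence
\[
0\la\fa/J\fa\la J/J\fa\la T'/\fa\la A\la0
\]
defines a class in $\Ext^2_{T'/\fa}(A,\fa/J\fa)$, naturally in $\fa$. For $\fa=P'$, pushing out along $\lambda$ gives $\chi\in\Ext^2_{D'}(A,A)$. For $\fa=(u)$ we have $\fa/J\fa\cong A$, and we get $\eta\in\Ext^2_H(A,A)$. By naturality $\chi$ restricts to $c\eta$.

By $(\mathrm E_n)$ the map $f\chi^n$ vanishes in $\D(B)$. By adjunction it is ghost in $\D(B')$ for all suspensions of $A\otimes_BB'=A\otimes_kl[t]$. Now $A$ is the cone of an endomorphism of $A\otimes_ll[t]$, and this is a summand of $A\otimes_kl[t]$ because $l/k$ is separable. The ghost lemma gives $(f\chi^n)^2=0$ in $\D(B')$. Restricting to $H$ we find $f^2c^{2n}\eta^{2n}=0$.

The module $J/Ju$ has finite projective dimension over $H$, so $\eta$ acts bijectively on $\Ext^i_H(A,A)$ for $i\gg0$. Tate's resolution of $A$ over $H$ is obtained from the Koszul complex of $J$ by adjoining one divided power variable of degree two~\cite[Theorem~4]{Tate}. As $u\in J^2$, its differentials have entries in $J$. Hence each $\Ext^i_H(A,A)$ is a nonzero free $A$--module, and we conclude that $f^2c^{2n}=0$.
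\end{proof}

\begin{prop}\label{PE}
If $(\mathrm E_n)$ holds then so does $\mathrm J(a)$, for an integer $a$ depending only on $n$ and $d$.
\end{prop}

\begin{proof}
We verify the hypotheses of Lemma~\ref{Lgap} with $C=2n+2$. Let $s\geq1$ be an exponent of $\gamma$ with $2s\leq v(P)$. The Smith normal form provides a column $b$ and a row $\beta$ over $V$ with
\begin{equation}\label{Esmith}
\gamma(\Phi)b\equiv0,\quad\beta\gamma(\Phi)\equiv0\pmod{t^s},\qquad\beta\gamma(\Phi)b=t^s.
\end{equation}
The map $\partial=\sum\beta_i\,\gamma\circ\partial_i:P\to V/t^{2s}V$ is $T$--linear, vanishes on $P^2$, and sends $I$ into the multiples of $t^s$. By Notation~\ref{Nloc}(iii), the linear map $f\partial-\sum\partial(z_i)\zeta_i$ sends all of $P$ into the multiples of $t^s$. Dividing by $t^s$ we obtain $\lambda:P\to V/t^sV$, and $\sum b_j\lambda(u_j)=f$. Lemma~\ref{Ljet} now gives $s\leq(2n+2)v(f)$.

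Next let $Q$ be a minimal prime of $P$ of height $h$. Choose an arc with $\gamma(Q)=0$ and $\gamma(f)\neq0$. Let $F$ be the fraction field of $V$, and $\rho$ the rank of $\gamma(\Phi)$. Suppose $\gamma(\Phi)b=0$, and let $\lambda:P\to V$ be linear. Lemma~\ref{Ljet} applies for every $s$, and gives $\sum b_j\lambda(u_j)=0$. Therefore $\sum u_j\otimes b_j$ vanishes in $P\otimes_TF$.

It follows that the image of $I\otimes F\to P\otimes F$ has dimension at most $\rho$. The cokernel is spanned by the $z_i$. So $P$ is generated by $\rho+e$ elements at the prime $\ker\gamma\supset Q$, and Krull's theorem gives $h\leq\rho+e$. Hence $\gamma(\fb_{h-e})\neq0$, and $\fb_{h-e}\not\subset Q$.
\end{proof}

\begin{prop}\label{PF}
Suppose $k$ has characteristic zero and the $\partial_i$ include the partial derivatives. Let $W$ be the cokernel of $\Phi:D^m\to D^r$. If $f$ annihilates $\Tor_1^D(W,M)$ for all $M$ of finite length, then $\mathrm J(a)$ holds for an integer $a$ depending only on $d$.
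\end{prop}

\begin{proof}
We use Lemma~\ref{Lgap} with $C=1$. If $Z\subset D^m$ is the kernel of $\Phi$, then
\begin{equation}\label{Etor}
\Tor_1^D(W,M)=\ker(\Phi:M^m\to M^r)\big/\operatorname{im}(Z\otimes M).
\end{equation}
Take $s,b,\beta$ as in \eqref{Esmith}, with $2s\leq v(P)$, and let $M=V/t^sV$. By \eqref{Etor} we can write $\gamma(f)b=b'+t^sb''$ with $\gamma(\Phi)b'\equiv0$ modulo $t^{2s}$. Multiplying by $\beta\gamma(\Phi)$ gives $\gamma(f)t^s\equiv0$ modulo $t^{2s}$, that is $s\leq v(f)$.

Now let $Q$ be a minimal prime of $P$ of height $h$, and let $\rho$ be the rank of $\Phi$ modulo $Q$. By Artin--Rees, $f$ annihilates $\Tor_1^D(W,M)$ for all finite $M$, so $W_Q$ is free. We may thus assume that the first $\rho$ columns of $\Phi$ span its image over $D_Q$. Subtracting combinations of $u_1,\dots,u_\rho$ from the remaining $u_j$, we obtain elements $u'_j\in I_Q$ all of whose partial derivatives lie in $P_Q$. By Nakayama, $P_Q$ is generated by $u_1,\dots,u_\rho$, the $z_i$ and the $u'_j$.

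Suppose $h>\rho+e$. Then there is a prime $Q'\subset Q$ containing $u_1,\dots,u_\rho$ and the $z_i$, with $\dim(T/Q')_Q=1$. Let $O$ be the localization of the normalization of $T/Q'$ at a prime over $Q$. It is a discrete valuation ring, and $PO$ is a nonzero proper ideal generated by some $u'_j$.

The normalization is a quotient of a power series ring over a finite extension of $k$. By the Jacobian criterion for such rings~\cite[\S30]{Mat}, an $O$--linear combination of its partial derivatives induces a derivation $\partial$ of $O$ sending a uniformizer to $1$. By the chain rule, the restriction of $\partial$ to $T$ is $\sum\partial(x_i)\,\partial/\partial x_i$. Hence $\partial u'_j\in PO=u'_jO$. But in characteristic zero $\partial$ lowers the order of $u_j'$ by exactly one. This contradiction shows $h\leq\rho+e$, that is $\fb_{h-e}\not\subset Q$.
\end{proof}

\section{Proofs of Theorems~\ref{TB} and~\ref{TC}}\label{S5}

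Let $R$ be as in Theorem~\ref{TC}, and let $\p$ be a prime. The rank of $\p/\p^2$ over $\Rb=R/\p$ is the embedding dimension $e$ of $R_\p$. Call $f\in R-\p$ \emph{adapted} if there are maps $\Rb^e\to\p/\p^2\to\Rb^e$ whose composites, in both orders, equal $f$. Adapted elements exist, and their multiples outside $\p$ are adapted.

For a maximal ideal $\m\supset\p$, write $B=\widehat{R_\m}=T/I$ with $I\subset\n^2$, and let $P$ be the preimage of $\p B$. Thus $d$ is the embedding dimension of $R_\m$. By flatness of completion, an adapted $f$ provides the data (i)--(iii) of Notation~\ref{Nloc}. If we use the partial derivatives, $\mathrm J(a)$ says exactly that $f^a\in\Jac_\m(R,\p)$.

\begin{lemma}\label{Ledim}
Suppose that for every $\p$ there is an adapted $f$ such that, at each maximal ideal $\m\supset\p$, the condition $\mathrm J(a)$ holds for some $a$ and some derivations. Suppose also that either $\dim R<\infty$ or $R$ satisfies Hypothesis~\ref{H}. Then the embedding dimensions of the rings $R_\m$ are bounded.
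\end{lemma}

\begin{proof}
By noetherian induction it suffices to find a bound for the $\m$ in a nonempty open subset of each $\Spec R/\p$. So let $f\notin\m$. Since $I\subset\n^2$ we have $\fb_c\subset\n$ for $c>0$, and $\mathrm J(a)$ forces $P$ to have height $e$. Hence $d=e+\dim\Rb_\m$. This proves the lemma if $\dim R<\infty$.

In the other case we may assume that $f$, together with some $n$, is as in Hypothesis~\ref{H}. By Proposition~\ref{PJ}(i) the ring $\Rb_\m$ is Cohen--Macaulay. Suppose its dimension is $\geq n$. Choose a sequence $y$ in $\m R_\m$ of length $n$ which is regular on $\Rb_\m$. Let $K$ be its Koszul complex over $R_\m$, and put $M=\Rb_\m/(y)$. The composite
\[
\Ext^n_{\Rb_\m}(M,M)\la\Ext^n_{R_\m}(M,M)\la\Hom_{\D(R_\m)}(K,\Sigma^nM)=M
\]
is an isomorphism, although the unit $f$ annihilates the first map. This is impossible, so $d<e+n$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{TC}]
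If $\D^b(R)$ is regular then Hypothesis~\ref{H} holds, and we may take each $f$ adapted. Ext groups between modules of finite length are unchanged by completion, so $(\mathrm E_n)$ holds at every $\m\supset\p$. Proposition~\ref{PE} gives $\mathrm J(a)$, with $a$ depending only on $n$ and $d$. By Lemma~\ref{Ledim} the integers $d$ are bounded. Hence $\dim R<\infty$, and one power of $f$ lies in all the ideals $\Jac_\m(R,\p)$. (Finiteness of the dimension also follows from Mifune~\cite{Mifune}.)

Conversely, suppose $\dim R<\infty$, and that for each $\p$ there are an adapted $f$ and an integer $a$ such that $\mathrm J(a)$ holds at every $\m\supset\p$. Here we allow any choice of derivations. Lemma~\ref{Ledim} bounds $d$. So Proposition~\ref{PJ}(ii) holds at all $\m\supset\p$ with the same integers $\nu$ and $n$. Ext of finite modules commutes with the flat maps $R\to\widehat{R_\m}$, and these maps jointly detect vanishing. Thus Hypothesis~\ref{H} holds, and $\D^b(R)$ is regular by Theorem~\ref{TA}.
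\end{proof}

\begin{proof}[Proof of Theorem~\ref{TB}]
By Lemma~\ref{Lglue} we may assume $X=\Spec R$. For a $\qq$--algebra $S$ and an $S$--module $M$, write $H_1(S,M)=H_1(L_{S/\qq}\ol_SM)$, where $L$ is the cotangent complex. We use three standard facts, for which see~\cite{Andre}.
\begin{enumerate}[\upshape(a)]
\item For every $\Rb$--module $M$ there is an exact sequence
\[
H_1(R,\Rb)\otimes M\la H_1(R,M)\la\Tor_1^{\Rb}(\Omega_{R/\qq}\otimes_R\Rb,M)\la0 .
\]
\item Since $\qq\to T$ is regular, $H_1(T/\fa,M)=\ker(\fa\otimes_TM\to\Omega_{T/\qq}\otimes_TM)$ for every $T/\fa$--module $M$.
\item If $M$ is a $B$--module of finite length then $H_1(R,M)=H_1(B,M)$, because $L_{B/R}\ol_BM=0$ by flat base change.
\end{enumerate}

Suppose first that $\dim R<\infty$ and the condition on Tor holds. We may take each $f$ adapted. At a maximal ideal $\m\supset\p$, choose derivations, including the partial derivatives, so that the rows of $\Phi$ generate the module of all vectors $(\partial u_1,\dots,\partial u_m)$ with $\partial$ a derivation of $T$.

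Let $M$ be a $D$--module of finite length. Then $\Omega_{T/\qq}\otimes M$ is a direct sum of copies of $M$, indexed by the $x_i$ and a transcendence basis of $k$. Its coordinates are given by derivations of $T$. Hence if $b\in M^m$ and $\Phi b=0$, the element $\sum u_j\otimes b_j$ lies in $H_1(B,M)$. By (a) and (c), its multiple by $f$ comes from $H_1(B,D)\otimes M$. The preimage of $H_1(B,D)$ under $D^m\to I\otimes_TD$ is contained in the kernel $Z$ of $\Phi$. Therefore $fb$ comes from $Z\otimes M$. By \eqref{Etor} and Proposition~\ref{PF}, the condition $\mathrm J(a)$ holds with $a$ depending only on $d$. Lemma~\ref{Ledim} makes $a$ independent of $\m$, and the second half of the proof of Theorem~\ref{TC} shows that $\D^b(R)$ is regular.

Now suppose that $\D^b(R)$ is regular. By Theorem~\ref{TC} and Lemma~\ref{Ledim}, we have $\dim R<\infty$, and for each $\p$ Proposition~\ref{PJ} applies with $\nu$ independent of $\m$. Part (i) of the proposition, applied to all primes, shows that the flat map $\Rb_\m\to D$ has complete intersection fibres. Such a map satisfies $H_2(L_{D/\Rb}\ol_D-)=0$, see~\cite[Theorem~1.2]{Avramov}. So for any $\Rb$--module $M$ the map
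\[
H_1(\Rb,M)\otimes_{\Rb}D\la H_1(D,M\otimes_{\Rb}D)
\]
is injective. By (b) and Proposition~\ref{PJ}(iii), the element $f^\nu$ annihilates the map $H_1(B,M\otimes D)\to H_1(D,M\otimes D)$. Since this holds for all $\m\supset\p$, it annihilates the second map in the exact sequence
\[
H_2(L_{\Rb/R}\ol M)\la H_1(R,M)\la H_1(\Rb,M).
\]
The complex $L_{\Rb/R}$ has finite homology modules. Apply Lemma~\ref{Lsplit} to $\tau^{\geq-2}L_{\Rb/R}$. We obtain $f'\notin\p$, independent of $M$, which multiplies $H_2(L_{\Rb/R}\ol M)$ into the image of $H_2(L_{\Rb/R})\otimes M$. Hence $f'f^\nu$ multiplies $H_1(R,M)$ into the image of $H_1(R,\Rb)\otimes M$, and (a) completes the proof.
\end{proof}

\section{A classical generator which is not strong}\label{S6}

We prove Theorem~\ref{TD} using a relative version of a construction of Hochster~\cite{Hochster}. Put
\[
S_n=\qq[s,t,x_i,y_i,z_i\mid 2\leq i\leq n]\big/(x_iy_i-z_i^2-t^i-s\mid2\leq i\leq n),
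\]
and let $S_\infty$ be the union of these rings. It is free over each $S_n$. The ideals $\p=(s,t)$ and $\m_i=(s,t,x_i,y_i,z_i)$ of $S_\infty$ are prime, and $\m_i\cap S_n=\p\cap S_n$ for $i>n$. In particular, an element outside $\p$ lies in only finitely many $\m_i$. Let $S$ be the localization of $S_\infty$ at the complement of $\bigcup\m_i$.

If an ideal $\fa\subset S_\infty$ lies in $\bigcup\m_i$, then each $\fa\cap S_n$ lies in some $\m_i$ by finite prime avoidance. Unless $\fa\subset\p$, only finitely many $i$ can occur, so one $i$ works for all $n$. Hence the maximal ideals of $S$ are the $\m_iS$. Eliminating $s$ and the $y_j$ with $j\neq i$, we see that $S_{\m_i}$ is the local ring at the origin of $K_i[x_i,y_i,z_i,t]$, where $K_i=\qq(x_j,z_j\mid j\neq i)$.

To see that $S$ is noetherian, take an ideal $\fa\subset S_\infty$ and choose $n$ so that $\fa_n=\fa\cap S_n$ generates $\fa S_\p$. For $i>n$ the local map $(S_n)_{\p\cap S_n}\to S_{\m_i}$ is flat, and its closed fibre is the domain $S_{\m_i}/\p S_{\m_i}$. By~\cite[Theorem~22.5]{Mat}, the elements outside $\p$ are nonzerodivisors on $S_{\m_i}/\fa_nS_{\m_i}$. Therefore $\fa S_{\m_i}=\fa_nS_{\m_i}$. Finitely many further generators take care of the $i\leq n$. Thus $S$ is noetherian and regular, of dimension four.

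\begin{proof}[Proof of Theorem~\ref{TD}]
Part (iii) is a case of Corollary~\ref{CA}.

At $\m_i$, the ring $S/(s)$ is the isolated singularity $x_iy_i=z_i^2+t^i$. So the singular locus of $S/(s)$ is the set of closed points. This set is not closed, since its closure contains $\p$. A classical generator would force the regular locus to be open~\cite{IT2}, and (i) follows.

For (ii) put $R=S/(st)$ and $D=S/(s,t)$. Apply Lemma~\ref{Ltheta} with $T=S$, $I=(st)$, $w=(s,t)$, $g=1$, and $\lambda$ the basis dual to $w$. It shows that every finite $D$--module lies in the thick subcategory of $\D^b(R)$ generated by $D$. The ring $R$ is regular away from $V(s,t)$, so $s$ and $t$ act nilpotently on any $M\in\D^b(R)$ modulo perfect complexes. Modulo perfect complexes, $M$ is therefore a summand of its tensor product with the Koszul complex on suitable powers of $s$ and $t$. The cohomology of this tensor product has a finite filtration by $D$--modules. Hence $R\oplus D$ is a classical generator.

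It remains to exclude a strong generator. The ring $S_\infty/(s)$ is flat over $\qq[t]$ with integral generic fibre, so $(s)$ is a prime of $R$. The local ring of $R$ at $(s)$ is a field, so $e=0$. Hence $\Jac_{\m_i}(R,(s))$ is generated by the partial derivatives of $t(x_iy_i-z_i^2-t^i)$, and is contained in $(x_i,y_i,z_i,t^i)$.

A nonzero $f\in S/(s)$ can be written as $t^af'$ with $f'\notin\p$. For large $i$ the element $f'$ is a unit at $\m_i$, and $t^a\notin(x_i,y_i,z_i,t^i)$. So no nonzero $f$ lies in all the Jacobian ideals. By Theorem~\ref{TC}, the category $\D^b(R)$ is not regular.
\end{proof}

\end{document}
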